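\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A Closed-Form Rate-Optimal Streaming Code for Channels with Burst and
Arbitrary Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stream of messages is sent over a channel that erases, in each sliding
window, either one burst of at most $B$ packets or at most $N$ arbitrary
packets. Every message must be decoded within delay $T$. Domanovitz, Fong and
Khisti proved that an explicit code over a field of size $O(T^2)$ achieves the
capacity of this channel for all admissible parameters. We give a simpler proof
of their theorem. The codeword consists of one polynomial product followed by
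one polynomial remainder, and the only tool in the analysis is the BCH bound.
The code is defined over $\F_{q^2}$ for any prime power $q>T$.
\end{abstract}

\section{Introduction}

In interactive audio and video, a packet that misses its deadline is of no use.
There is often no time for a retransmission, so losses must be repaired by
forward error correction with a short decoding delay. Networks lose packets
both in bursts and one at a time, and the same code has to cope with both.

Martinian and Sundberg \cite{MS} began the study of burst correction under a
delay constraint, and Martinian and Trott \cite{MT} found optimal codes for all
burst lengths and delays. Badr et al.\ \cite{BKTA,BPKTA} added arbitrary
erasures through a sliding-window model and bounded the achievable rate. Fong
et al.\ \cite{Fong} and Krishnan and Kumar \cite{KK} independently showed that
the bound is tight, using fields that are in general exponentially large in the
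delay $T$. Dudzicz et al.\ \cite{Dud} gave a further explicit code for rates of
at least $1/2$.

Fields of size $O(T^2)$ were obtained in \cite{KK} for some parameters.
Krishnan, Shukla and Kumar \cite{KSK} obtained them for all parameters, but
non-explicitly, through the Combinatorial Nullstellensatz. Domanovitz, Fong and
Khisti \cite{DFK} then gave an explicit code. They row-reduce the generator
matrix of a maximum distance separable (MDS) code to a banded form, overwrite
one corner, and show that two overlapping blocks of the result are MDS. They
decode by induction, with separate arguments according to the position of the
symbol and the erasure pattern. They also give a second proof by rank
computations. Later, Vajha et al.\ \cite{VRKK} made the code of \cite{KSK}
explicit over $\F_{q^2}$ with $q\ge T$. They define part of the parity-check
matrix recursively and verify four recovery conditions case by case.

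This paper proves the theorem of \cite{DFK} with a code given by one formula.
We split a Reed--Solomon generator polynomial into two factors, multiply by the
first and divide by the second. No row reduction, recursion, shortening,
puncturing or induction is needed. One count of nonzero coefficients handles
every burst, wherever it starts, and one further argument handles all arbitrary
erasures.

Several ideas come from earlier work. Our generator matrix has the layout of
the one in \cite{DFK}, which is the closest construction: a band, followed by
columns with $\alpha\mathbf{I}$ on top, where
$\alpha\in\F_{q^2}\setminus\F_q$. The entries are different, and the second MDS
block of \cite{DFK} is no longer required (see Section~\ref{sec:example}). The
use of such an $\alpha$ against arbitrary erasures goes back to
\cite[Construction~A]{KK}. The link between decoding delay and wrap-around
bursts is due to \cite{MT}; see also \cite{HT}. Lemma~\ref{lem:window} is
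phrased as a block version of the column distance and column span conditions
of \cite{BKTA}.

The remainder of this section sets up the model and states the theorem.
Section~\ref{sec:construction} defines the code and gives an example.
Section~\ref{sec:proof} contains the proof.

\subsection{Notation}
We write $[a:b]$ for the set of integers $j$ with $a\le j\le b$, which is empty
if $b<a$. A vector $(p_0,\ldots,p_{d-1})$ is identified with the polynomial
$p=\sum_j p_jz^j$, and $p_j=0$ for all other integers $j$. Its support is
$\supp(p)=\{j:p_j\ne0\}$ and its weight is $\wt(p)=|\supp(p)|$. A nonzero $p$
\emph{starts at} $\min\supp(p)$. The remainder of $p$ on division by $f$ is
written $p\bmod f$.

\subsection{Streaming Codes}
\begin{definition}
An $(n,k,T)_{\F}$-streaming code receives a message $\mathbf{s}_i\in\F^k$ at
each time $i\ge0$ and sends a packet $\mathbf{x}_i\in\F^n$ that depends only on
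$\mathbf{s}_0,\ldots,\mathbf{s}_i$. Each packet arrives intact or is replaced
by an erasure mark. The destination estimates $\mathbf{s}_i$ from what has
arrived by time $i+T$. The rate of the code is $k/n$.
\end{definition}

\subsection{Channel Model}
As in \cite{DFK}, the parameters are integers with
\begin{equation}\label{eq:params}
W>T\ge B\ge N\ge1 .
\end{equation}

\begin{definition}
A set $E\subseteq\{0,1,2,\ldots\}$ of erased times is \emph{admissible} if, for
every $i\ge0$, the set $E\cap[i:i+W-1]$ has at most $N$ elements or consists of
at most $B$ consecutive integers. A streaming code is
\emph{$(W,B,N)$-achievable} if all its estimates are correct whenever $E$ is
admissible.
\end{definition}

The capacity is the supremum of the rates of such codes. It equals
\cite{BPKTA,Fong,KK}
\[
C_{W,T,B,N}=\frac{T-N+1}{T-N+B+1}.
\]
We use this formula only to identify the rate of our code as the capacity.

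\subsection{Block Codes}
\begin{definition}
An $(n,k,T)_{\F}$-block code maps a message $u\in\F^k$ to the codeword
$x=u\mathbf{G}$, where $\mathbf{G}\in\F^{k\times n}$. It is
\emph{$(W,B,N)$-achievable} if, for every admissible $E$ and every
$l\in[0:k-1]$, the symbol $u_l$ is determined by the symbols
\[
x_j,\qquad j\in[0:\min(l+T,n-1)]\setminus E .
\]
It is \emph{causal} if each $x_j$ depends only on the $u_i$ with $i\le j$.
\end{definition}

The destination sees which of these positions are erased. Achievability is
therefore the same as the existence of a decoding function for each $u_l$ at
time $\min(l+T,n-1)$, and decoding amounts to solving a linear system.

\subsection{Generating a streaming code from a block code}
The following step is the standard diagonal interleaving \cite{MT,Fong}.

\begin{lemma}\label{lem:interleave}
A causal $(W,B,N)$-achievable $(n,k,T)_{\F}$-block code yields a
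$(W,B,N)$-achievable $(n,k,T)_{\F}$-streaming code.
\end{lemma}
\begin{proof}
Put $\mathbf{s}_i=0$ for $i<0$. For every integer $d$, let
\[
(\mathbf{x}_d[0],\mathbf{x}_{d+1}[1],\ldots,\mathbf{x}_{d+n-1}[n-1])
=(\mathbf{s}_d[0],\mathbf{s}_{d+1}[1],\ldots,\mathbf{s}_{d+k-1}[k-1])\,\mathbf{G},
\]
where brackets select a coordinate. By causality, $\mathbf{x}_i$ depends only
on messages up to time $i$. In particular it is zero, and so known to the
destination, for $i<0$. Codeword $d$ thus has the erasure set
$\{j\ge0:d+j\in E\}$. This set is admissible when $E$ is, since a window
beginning before time $0$ meets $E$ in an initial part of $E\cap[0:W-1]$.
Taking $d=i-l$ shows that $\mathbf{s}_i[l]$ is recovered by time $d+l+T=i+T$.
\end{proof}

\subsection{Main result}
The following is the main theorem of \cite{DFK}, with a concrete bound on the
field size.

\begin{theorem}\label{thm:main}
Let $(W,T,B,N)$ satisfy \eqref{eq:params} and let $q>T$ be a prime power. Then
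\eqref{eq:code} below defines a causal, $(W,B,N)$-achievable
$(n,k,T)_{\F_{q^2}}$-block code with $k=T-N+1$ and $n=k+B$, hence of rate
$C_{W,T,B,N}$. If $q$ is the least power of two above $T$, the field has at
most $4T^2$ elements.
\end{theorem}

By Lemma~\ref{lem:interleave}, an explicit streaming code over the same field
achieves the capacity.

\section{Explicit Construction of the Code}\label{sec:construction}

Fix a prime power $q>T$, a primitive element $\omega$ of $\F_q$, and an element
$\alpha\in\F_{q^2}\setminus\F_q$.

\subsection{The BCH bound}
We need one classical fact \cite{MacS}, and include its proof.

\begin{lemma}[BCH bound]\label{lem:bch}
Let $p\in\F_{q^2}[z]$ be nonzero with $\deg p<T$. If $p$ vanishes at $d\ge0$
consecutive powers $\omega^a,\ldots,\omega^{a+d-1}$, then $\wt(p)>d$.
\end{lemma}
\begin{proof}
If $\wt(p)\le d$, then
\[
\sum_{j\in\supp(p)}(p_j\omega^{aj})(\omega^j)^i=p(\omega^{a+i})=0,
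\qquad i\in[0:\wt(p)-1].
\]
This is a square Vandermonde system. Its nodes $\omega^j$ are distinct, because
$\omega$ has order $q-1\ge T$. Hence $p=0$, a contradiction.
\end{proof}

\subsection{Construction of the block code}
Set
\[
k=T-N+1,\qquad m=B-N+1,\qquad n=T+m=k+B,
\]
so that $1\le m\le k\le T$. Define two polynomials over $\F_q$, of degrees
$N-1$ and $m$:
\[
g=\prod_{i=1}^{N-1}(z-\omega^i),\qquad f=\prod_{i=N}^{B}(z-\omega^i).
\]
A message is a polynomial $u\in\F_{q^2}[z]$ of degree less than $k$. Multiply
its first $m$ coefficients by $\alpha$ to obtain
\[
v=\alpha\sum_{j<m}u_jz^j+\sum_{j\ge m}u_jz^j .
\]
The codeword is
\begin{equation}\label{eq:code}
\boxed{\;x=gu+z^Tr,\qquad r=v\bmod f.\;}
\end{equation}
Since $\deg(gu)<T$ and $\deg r<m$, the codeword lists the $T$ coefficients of
$gu$ and then the $m$ coefficients of $r$. The map $u\mapsto x$ is linear over
$\F_{q^2}$. It is causal, because $(gu)_j$ involves only $u_0,\ldots,u_j$ and
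$r$ is sent from time $T\ge k$ onward.

\subsection{Example}\label{sec:example}
Take $T=6$, $B=4$ and $N=3$, the parameters of the example in \cite{DFK}.
Choose $q=7$, $\omega=3$ and $\alpha\in\F_{49}$ with $\alpha^2=-1$. Then
$g=z^2+2z+6$, $f=z^2+4z+3$, and
\[
\mathbf{G}=\left[\begin{array}{cccccc|cc}
6&2&1&0&0&0&\alpha&0\\
0&6&2&1&0&0&0&\alpha\\
0&0&6&2&1&0&4&3\\
0&0&0&6&2&1&5&6
\end{array}\right].
\]
The symbol $u_0$ is due at time $6$. We illustrate both kinds of erasure.
\begin{itemize}
\item If the burst $x_0,\ldots,x_3$ is erased, then $x_5$ gives $u_3$, $x_4$
gives $u_2$, and $x_6$ gives $u_0$.
\item If $x_0,x_4,x_5$ are erased, then $x_1,x_2,x_3$ give $u_1=2u_0$ and
$u_2=u_3=5u_0$, up to known additive terms. Hence $x_6$ reveals
$(\alpha+3)u_0$, and $\alpha+3\ne0$.
\end{itemize}
The proof in \cite{DFK} requires the lower right $(T-B)\times T$ block of the
generator matrix to be MDS. Here it is not, since it contains the proportional
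columns $(2,6)^{\mathsf T}$ and $(4,5)^{\mathsf T}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove achievability. We show that neither kind of erasure can
hide the first $T+1$ symbols from the start of a nonzero codeword.

\begin{lemma}\label{lem:window}
Let $u\ne0$ start at $t$, let $x$ be its codeword, and let
$S=\supp(x)\cap[t:t+T]$. Then
\[
t\in S,\qquad \max S\ge t+B,\qquad |S|>N .
\]
\end{lemma}
\begin{proof}
By linearity we may assume $u_t=1$. Since $g_0\ne0$, both $gu$ and $x$ start at
$t$. Thus $t\in S$, and $\supp(gu)\subseteq S$ because $\deg(gu)<T$.

\medskip\noindent\textbf{A burst of length $B$.}
Suppose that $x_j=0$ for all $j\in[t+B:t+T]$. For the product, this says that
$\deg(gu)<t+B$, so
\[
\supp(v)=\supp(u)\subseteq[t:t+m-1].
\]
For the remainder, since $B-T=m-k\le0$, it says that $r_j=0$ for
$j\in[t+m-k:t]$. In particular $(v-r)_t=v_t\ne0$. As $\deg v<k$ and
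$\deg r<m\le k$, we also get
\[
\supp(v-r)\subseteq[0:t+m-k-1]\,\cup\,[t:\min(t+m,k)-1].
\]
The right-hand side is the interval $[t:t+m-1]$ reduced modulo $k$, so it has
$m$ elements. But $v-r$ is a nonzero multiple of $f$ of degree less than $T$,
so Lemma~\ref{lem:bch} gives $\wt(v-r)>m$. This contradiction proves
$\max S\ge t+B$.

\medskip\noindent\textbf{$N$ arbitrary erasures.}
Suppose that $|S|\le N$. Lemma~\ref{lem:bch} gives $\wt(gu)\ge N$, so
$S=\supp(gu)$. Hence
\begin{equation}\label{eq:tight}
\wt(gu)=N,\qquad r_0=\cdots=r_t=0 .
\end{equation}
Write $u=u'+\alpha u''$ with $u',u''\in\F_q[z]$. Since $1$ and $\alpha$ are
linearly independent over $\F_q$ and $(gu)_t=g_0\in\F_q$, we have
$\supp(gu'')\subseteq\supp(gu)\setminus\{t\}$. So $\wt(gu'')\le N-1$, and
Lemma~\ref{lem:bch} forces $u''=0$. That is, $u\in\F_q[z]$. Now
\[
r=\alpha\sum_{j<m}u_jz^j+\Bigl(\sum_{j\ge m}u_jz^j\Bigr)\bmod f,
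\]
and the second term lies in $\F_q[z]$. If $t<m$, then $r_t\in\alpha+\F_q$ is
nonzero, contrary to \eqref{eq:tight}. So $t\ge m$. Then $v=u$, and $r=0$ by
\eqref{eq:tight}, so $f$ divides $u$. Therefore $gu$ vanishes at
$\omega,\ldots,\omega^B$, and Lemma~\ref{lem:bch} gives $\wt(gu)>B\ge N$. This
contradicts \eqref{eq:tight} and proves $|S|>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be admissible. Suppose that two messages differ in coordinate $l$,
while their codewords agree at every unerased position up to $l+T$. Their
difference $u$ starts at some $t\le l$. Since $T<W$, the set $S$ of
Lemma~\ref{lem:window} is contained in $E\cap[t:t+W-1]$. This window therefore
has more than $N$ erasures, two of which are at distance at least $B$. That
contradicts admissibility, so coordinate $l$ of the message is determined by
time $l+T$.
\end{proof}

\begin{remark}
As in \cite{DFK}, the code can be made systematic. The first $k$ columns of
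$\mathbf{G}$ form an upper triangular matrix $\mathbf{A}$ with diagonal entries
$g_0\ne0$. The systematic matrix $\mathbf{A}^{-1}\mathbf{G}$ generates the same
codewords, and each nonzero message still starts where its codeword does. So
Lemma~\ref{lem:window} and the theorem hold for this encoder too.
\end{remark}

\section{Concluding remarks}
We have shown that the product-and-remainder code \eqref{eq:code} achieves the
capacity of the sliding-window channel for all parameters in
\eqref{eq:params}, over a field of at most $4T^2$ elements. The proof applies
the BCH bound to multiples of $f$ for bursts, and to multiples of $g$ and $gf$
for arbitrary erasures.

The gain over earlier work is in simplicity. Our condition $q\ge T+1$ is no
more restrictive than the condition $q\ge n$ for the Reed--Solomon code
suggested in \cite{DFK}, while \cite{VRKK} also allows $q=T$. Fields of size
$O(T)$ are known for some ranges of the parameters \cite{KSK,RVKK}, and
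\cite{DFK} asks whether they always suffice. We do not settle that question.
In our proof the extension field is needed only to make $r_t$ nonzero when
$\wt(gu)=N$ and $t<m$.

\end{document}
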